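\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\mcI}{\mathcal I}
\newcommand{\mcC}{\mathcal C}
\newcommand{\hG}{\widehat\Gamma}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\title[Nilpotent quotients detect every pseudo-Anosov]{Nilpotent quotients of a surface group detect every pseudo-Anosov homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

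\noindent Let $S$ be a compact, connected, oriented surface of negative Euler characteristic, other than a pair of pants. Let $\Mod(S)$ be its mapping class group, with $\partial S$ fixed pointwise, and let $\Gamma=\pi_1(S)$. Write $\Gamma=\Gamma_1\supset\Gamma_2\supset\cdots$ for the lower central series. A mapping class $f$ induces an automorphism $\rho_k(f)$ of $\Gamma/\Gamma_{k+1}$ (an outer automorphism if $S$ is closed), and we set $\mcI_k:=\ker\rho_k$.

Malestein \cite{M} asked whether $\rho_k(f)$ alone can show that $f$ is pseudo-Anosov. He gave a sufficient condition when $S$ has genus at least 2 and one boundary component, and $f\in\mcI_k$. From $\rho_{k+1}(f)$ he constructs an endomorphism $\Psi_k(f)$ of $H_1(S;\Z)$. If its characteristic polynomial has no nontrivial factor of even degree or of degree one, then every element of $f\mcI_{k+1}$ is pseudo-Anosov. He also found pseudo-Anosovs in each genus that fail this condition.

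In this paper we give a condition that is both necessary and sufficient. It applies to all mapping classes, allows $S$ to be closed, and uses only finite $p$-group quotients of $\Gamma$, for any one prime $p$. Set
$$\Gamma^{(p)}_1=\Gamma,\qquad \Gamma^{(p)}_{k+1}=[\Gamma,\Gamma^{(p)}_k]\,(\Gamma^{(p)}_k)^p,\qquad P_k:=\Gamma/\Gamma^{(p)}_{k+1}.$$
Thus $P_k$ is a finite $p$-group and a quotient of $\Gamma/\Gamma_{k+1}$. An element of $P_2$ is \emph{peripheral} if it is trivial or conjugate to a power of a boundary loop. Let $n(f)$ be the order of the action of $f$ on $H_1(S;\Z/p^2)$; in particular $n(f)=1$ for $f\in\mcI_1$.

\begin{theorem}[Complete criterion for pseudo-Anosovs]\label{thm:criterion}
Let $p$ be a prime. A mapping class $f\in\Mod(S)$ is pseudo-Anosov if and only if the following holds for some $k\ge2$.
\begin{itemize}
\item[$(\ast_k)$] Every $x\in P_k$ that is conjugate to $f^{n(f)}(x)$ has peripheral image in $P_2$.
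\end{itemize}
\end{theorem}

\noindent We deduce this from a theorem about arbitrary mapping classes. Let $\hG=\varprojlim P_k$ be the pro-$p$ completion of $\Gamma$. Call an element of $\Gamma$ or of $\hG$ \emph{$f$-periodic} if its conjugacy class in that group has a finite orbit under $f$.

\begin{theorem}\label{thm:main}
Let $f\in\Mod(S)$ and let $p$ be a prime. An element of $\hG$ is $f$-periodic if and only if it is a limit of $f$-periodic elements of $\Gamma$. In particular, if $f$ is pseudo-Anosov, then every nontrivial $f$-periodic element of $\hG$ is conjugate into the closure of a boundary subgroup.
\end{theorem}

\noindent The abelianization of $P_2$ is $H_1(S;\Z/p^2)$, so $(\ast_k)$ depends only on the outer automorphism of $P_k$ induced by $f$. This gives the following.

\begin{corollary}\label{cor:coset}
If $f$ is pseudo-Anosov, then there is a $k$ such that every mapping class inducing the same outer automorphism of $P_k$ as $f$ is pseudo-Anosov. In particular, $f$ is pseudo-Anosov if and only if some coset $f\mcI_k$ consists entirely of pseudo-Anosovs.
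\end{corollary}

In other words, the pseudo-Anosovs form an open set in the pro-$p$ congruence topology, and in the topology defined by the Johnson filtration $\{\mcI_k\}$.

The earlier criteria for a whole coset that we know of are not satisfied by all pseudo-Anosovs. The criterion of Casson--Bleiler \cite{CB} uses the characteristic polynomial of $\rho_1(f)$, and Koberda--Michalak \cite{KMi} have determined exactly which such polynomials force $f$ to be pseudo-Anosov. Lubotzky--Meiri \cite{LM} and Malestein--Souto \cite{MS} use double covers to certify generic elements of $\mcI_1$. In a different direction, Koberda \cite{K} and Koberda--Mangahas \cite{KMa} read off the Nielsen--Thurston type of a single mapping class from the homology of finite covers. The test in \cite{KMa} examines curves up to a length that depends on the word length of $f$, so it does not certify the rest of a coset.

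The closest precedent for Theorem \ref{thm:main} is due to Wilton--Zalesskii \cite{WZ}, who proved that the profinite completion of a closed hyperbolic 3-manifold group contains no $\Z_p^2$. See also Liu \cite{Li} on what the action on all finite quotients of $\Gamma$ determines. These works use the virtual specialness of hyperbolic 3-manifold groups, and the covers they need are not nilpotent in general. Their results do not pass to the pro-$p$ completion, since a periodic class in a quotient need not lift. We do not use virtual specialness.\\

\noindent\textbf{Remark:} For pseudo-Anosov $f$, one finds the least $k$ satisfying $(\ast_k)$ by trying $k=2,3,\dots$, but we prove no explicit bound on it. We also do not address the second question of \cite{M}, which concerns the dilatation.\\

The paper is organized as follows. Section \ref{sec:basic} collects background. An $f$-invariant conjugacy class in $\hG$ gives a torus in a completion of the mapping torus group. In Section \ref{sec:inert} we show that the Poincar\'e dual $\phi$ of this torus is \emph{inert}: twisting by $\phi$ does not move the homological eigenvalues of $f$ in any $p$-cover. Section \ref{sec:matrices} contains three algebraic lemmas. In Section \ref{sec:active} we use them to show that an inert class vanishes on the part of $S$ where $f$ is not periodic. The theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:compare} compares Theorem \ref{thm:criterion} with \cite{M}.

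Two ideas in Sections \ref{sec:matrices} and \ref{sec:active} come from elsewhere. Hadari \cite{H} used nilpotent quotients to prevent cancellation among the extremal terms of a Magnus matrix. Friedl--Vidussi \cite{FV} deduced fibering from monic twisted Alexander polynomials by way of group completions. In our setting the nilpotent quotients are those of a second fiber, which at first exists only as a pro-$p$ group.

\section{Basic facts about mapping tori and completions}\label{sec:basic}

\noindent Suppose $f$ acts trivially on $H_1(S;\Z/m)$ for some $m\geq3$. Then $f$ is \emph{pure} \cite[Theorem 1.2 and Corollary 1.8]{I}. This means that a representative fixes pointwise a possibly empty system $\mcC$ of disjoint essential simple closed curves, preserves each complementary component, and on each component is freely isotopic to the identity or to a pseudo-Anosov. We take $\mcC$ minimal. Then $f$ twists nontrivially about each curve of $\mcC$ that has identity components on both sides.

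\emph{From here until Section \ref{sec:proofs}, the surface $S$ is closed.} The \emph{active subsurfaces} of a mapping class are the pseudo-Anosov components of a pure power, together with annuli around the twisting curves just described. The active subsurfaces of a lift to a finite cover are the components of the preimages of the active subsurfaces. Let $\iota$ and $\hat\iota$ denote geometric and algebraic intersection number.

\begin{lemma}\label{lem:intersect}
Let $\gamma$ be a closed curve in an active subsurface $Y$ of $f$. If $\sigma_0,\sigma_1$ are simple closed curves with $\hat\iota(\sigma_0,\gamma)\ne0\ne\hat\iota(\sigma_1,\gamma)$, then $\iota(f^n(\sigma_0),\sigma_1)>0$ for some $n>0$.
\end{lemma}

\begin{proof}
Both curves have nonempty projection to the curve complex of $Y$. A pure power of $f$ acts on this complex with positive translation length, whereas disjoint curves have projections at bounded distance \cite{MM1,MM2}.
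\end{proof}

Let $M$ be the mapping torus of $f$. Write
$$G=\pi_1(M)=\Gamma\rtimes\langle t\rangle,\qquad t^{-1}xt=\alpha(x)\quad(x\in\Gamma),$$
where the automorphism $\alpha$ represents $f$. Let $\delta:G\to\Z$ be the map with $\delta(\Gamma)=0$ and $\delta(t)=1$. Any element with $\delta=1$ may be chosen as $t$. The standard presentation $\Gamma=\langle x_1,\dots,x_m\mid r\rangle$ gives the complex
$$C_*=\Z G\otimes_{\Z\Gamma}C_*(\widetilde S):\qquad \Z G\xrightarrow{\ \partial_2\ }(\Z G)^m\xrightarrow{\ \partial_1\ }\Z G .$$
Here vectors are rows and matrices act on the right. The row $\partial_2$ has entries $\partial r/\partial x_j$, and the column $\partial_1$ has entries $x_j-1$.

\begin{lemma}\label{lem:fox}
There are an $m\times m$ matrix $A$ with entries in $(\Z\Gamma)t$ and an element $g_0\in G$ such that the following hold.
\begin{enumerate}
\item The triple $A_*=(t,A,t)$ is a chain map of $C_*$, and the mapping cone of $1-A_*$ is a free resolution of $\Z$ over $\Z G$. The image of $A$ over $\Z[G/\Gamma]$ is invertible.
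\item If $V$ is a finite-dimensional representation of $G$ with $H^0(\Gamma;V)=H^2(\Gamma;V)=0$, then
\begin{align}
\det(x-A\mid V^m)&=\det(x-t\mid V)^2\,\det(x-t\mid H^1(\Gamma;V)),\label{eq:charpoly}\\
\det(t\mid H^1(\Gamma;V))&=\pm\det(g_0\mid V).\label{eq:det}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $\alpha$ to an automorphism of the free group on the $x_j$ that sends $r$ to a conjugate $wrw^{-1}$. Let $J$ be its Fox Jacobian. The monodromy acts on $C_2,C_1,C_0$ by $tw$, $tJ$, $t$. The cone of $1$ minus this map is the chain complex of $\widetilde M$. The same three matrices give the action of $t$ on the cochain complex $V\to V^m\to V$ of $\Gamma$.

By Nielsen's generators and the chain rule, $J$ is a product of elementary matrices and of monomial matrices with nonzero entries in $\pm\Gamma$. So $\det(J\mid V^m)=\pm\det(g\mid V)$ for some $g\in\Gamma$ independent of $V$. Taking the alternating product of the three determinants gives \eqref{eq:det}.

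Since $H^2(\Gamma;\Z\Gamma)=\Z$, the entries of $\partial_2$ generate the augmentation ideal of $\Z\Gamma$ as a right ideal. Choose a column $h$ over $(\Z\Gamma)t$ with $\partial_2h=t-tw$, and put $A=tJ+h\partial_2$. Then $A_*$ is chain homotopic to the monodromy. Over $\Z[G/\Gamma]$, the matrix $A$ is $t$ times the matrix of $\alpha$ on $H_1(S;\Z)$. This proves (1) and \eqref{eq:charpoly}.
\end{proof}

We will use the following standard facts.
\begin{itemize}
\item[(a)] $\Gamma$ is residually $p$, and each $\Gamma/\Gamma_{k+1}$ is torsion-free \cite{La2}. Hence $\hG$ is an inverse limit of torsion-free nilpotent pro-$p$ groups. The complex $\Z_p[[\hG]]\otimes_{\Z\Gamma}C_*(\widetilde S)$ is a free resolution of $\Z_p$.
\item[(b)] Let $K$ be a finitely generated pro-$p$ group with $H^2(K;\F_p)=\F_p$, nondegenerate cup product on $H^1(K;\F_p)$, and torsion-free abelianization. Then $K$ is a \emph{pro-$p$ surface group}, that is, the pro-$p$ completion of the fundamental group of a closed oriented surface. This is the case $q=0$ of the classification of Demushkin groups \cite{La1}, \cite[\S3.9]{NSW}.
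\item[(c)] If $N$ is a finitely generated nilpotent pro-$p$ group, then $\Z_p[[N]]$ is Noetherian, and it is a domain if $N$ is torsion-free \cite[\S4]{AB}. The integral group ring of a poly-$\Z$ group is a Noetherian domain. Every Noetherian domain has a skew field of fractions.
\end{itemize}

Let $G^+=\hG\rtimes\langle t\rangle$. Homomorphisms from $G$ to $\Z_p$ or to a finite $p$-group extend continuously to $G^+$. Let $R=\Z_p[[\hG]][t^{\pm1}]$ be the skew Laurent polynomial ring; it contains $\Z_p[G^+]$. By (a), the cone of $1-A_*$ becomes a free resolution of $\Z_p$ after tensoring with $R$. So for every $R$-module $W$,
\begin{equation}\label{eq:good}
H^*(G;W)=\Ext^*_R(\Z_p,W),\qquad H_*(G;W)=\Tor^R_*(\Z_p,W).
\end{equation}
If $f$ acts trivially on $H_1(S;\F_p)$, then the pro-$p$ completion of $G$ is $\widehat G=\hG\rtimes\Z_p$, and it contains $G$. The same cone then gives a free resolution of $\Z_p$ over $\Z_p[[\widehat G]]$. In particular, each open subgroup of $\widehat G$ has the same mod $p$ cohomology ring as the corresponding finite cover of $M$.

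\section{The inert class of a pro-$p$ torus}\label{sec:inert}

\noindent Let $s=1+X\in\Z_p[[X]]$, so that $s^x$ is defined for all $x\in\Z_p$. Let $E$ be an algebraic closure of the fraction field of $\Z_p[[X]]$. The derivation $D=s\,\frac{d}{dX}$ extends uniquely to $E$, and $Ds^x=xs^x$. We call $\mu\in E$ \emph{constant} if $D\mu=0$. The constants form an algebraically closed subfield.

Let $\phi:G\to\Z_p$ be a homomorphism that is nonzero on $\Gamma$, and let $g\mapsto\bar g$ be a quotient map from $G$ onto a finite $p$-group $Q$. Let $V(Q,\phi)$ be $E[Q]$, with $g$ acting as $s^{\phi(g)}\bar g$. It is obtained from the compact module $\Z_p[[X]][Q]$ by extending scalars, so it is an $R$-module. Some element of $\Gamma$ acts on it as a scalar other than $1$. Hence its $H^0$ and $H^2$ over $\Gamma$ vanish, and Lemma \ref{lem:fox}(2) applies.

We say that $\phi$ is \emph{inert} if, for every such $Q$, all eigenvalues of $t$ on $H^1(\Gamma;V(Q,\phi))$ are constant.

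\begin{lemma}\label{lem:rational}
Let $\phi$ be inert and let $\ell:\Q_p\to\Q$ be $\Q$-linear. If $\ell\circ\phi$ is integer valued and nonzero on $\Gamma$, then it is inert.
\end{lemma}

\begin{proof}
Write $\tr(A^n)-2t^n=\sum_g e_{n,g}\,g\in\Z G$. By \eqref{eq:charpoly}, the trace of $t^n$ on $H^1(\Gamma;V(Q,\phi))$ is
$$|Q|\sum_{\bar g=1}e_{n,g}\,s^{\phi(g)}.$$
The eigenvalues are constant exactly when all these traces are. The $s^x$ are eigenvectors of $D$ with distinct eigenvalues. So $\phi$ is inert if and only if, for all $Q$, all $n\geq1$ and all $x\neq0$, the $e_{n,g}$ with $\bar g=1$ and $\phi(g)=x$ sum to zero. This condition passes from $\phi$ to $\ell\circ\phi$.
\end{proof}

\begin{proposition}\label{prop:inert}
Suppose that $f$ fixes the conjugacy class of $c\in\hG$, and that $[c]\ne0$ in $H_1(S;\Z_p)$. Then there is an inert $\phi:G\to\Z_p$ whose restriction to $\Gamma$ is $\pm\hat\iota([c],\cdot)$.
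\end{proposition}

\begin{proof}
\emph{Step 1: The class $\phi$.} There is an element $z\in G^+$ with $\delta(z)=1$ that commutes with $c$. Let $T\cong\Z^2$ be the abstract group generated by $c$ and $z$. For every $R$-module $W$, the ring map $\Z_p[T]\to R$ and \eqref{eq:good} give natural maps
$$\tau_*:H_*(T;W)\to H_*(G;W),\qquad \tau^*:H^*(G;W)\to H^*(T;W).$$
Define $\phi\in H^1(M;\Z_p)$ by $\phi\cap[M]=\tau_*[T]$. For $\xi\in H^1(G;W)$ we have
\begin{equation}\label{eq:projection}
(\xi\cup\phi)\cap[M]=\xi\cap\tau_*[T]=\tau_*(\tau^*\xi\cap[T]).
\end{equation}
Indeed, by \eqref{eq:good} the class $\xi$ is represented by an extension of $R$-modules. Cap product with $\xi$ is, up to sign, the connecting map of this extension, and $\tau_*$ commutes with connecting maps.

Similarly, the Wang map $H_2(G;\Z_p)\to H_1(\Gamma;\Z_p)$ is the connecting map of
$$0\to\Z_p[t^{\pm1}]\xrightarrow{t-1}\Z_p[t^{\pm1}]\to\Z_p\to0,$$
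so it sends $\tau_*[T]$ to $\pm[c]$. The Wang map is Poincar\'e dual to restriction to the fiber. Thus $\phi|_\Gamma=\pm\hat\iota([c],\cdot)\neq0$.\\

\emph{Step 2: If $\mu$ is a nonconstant eigenvalue of $t$ on $H^1(\Gamma;V)$, where $V=V(Q,\phi)$, then $D\mu/\mu=\phi(z)$.}

Let $U$ be the generalized eigenspace of $\mu$, regarded as a module over $G/\Gamma$. Let $W=V\otimes_EU^*$, which is an $R$-module. Then $H^1(\Gamma;W)=\Hom(U,H^1(\Gamma;V))$. The inclusion of $U$ is a $t$-invariant element of this space, so it is the restriction of a class $\xi\in H^1(G;W)$.

By the Wang sequence, $\delta\cup\xi$ is, up to sign, the image of this element in the $t$-coinvariants of $H^1(\Gamma;W)$, and these inject into $H^2(G;W)$. Projecting to $U$ along the other generalized eigenspaces and taking the trace is a $t$-invariant functional. Its value on the inclusion is $\dim U\ne0$. Hence $\delta\cup\xi\neq0$.

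Put $\nu=D\mu/\mu\neq0$ and $\kappa=\phi-\nu\delta$. Use the basis $Q$ of $V$, and a basis of $U^*$ in which $\mu t$ is in Jordan form. Then $g\in G$ acts on $W$ by a matrix $\rho(g)$ which is $s^{\phi(g)}\mu^{-\delta(g)}$ times a rational matrix. So $D\rho(g)=\kappa(g)\rho(g)$. Represent $\xi$ by a cocycle and apply $D$ to the coordinates of $\xi(gh)=\xi(g)+\rho(g)\xi(h)$. We get
$$D\xi(gh)-D\xi(g)-\rho(g)D\xi(h)=\kappa(g)\rho(g)\xi(h).$$
Thus $\kappa\cup\xi$ is a coboundary, and $\phi\cup\xi=\nu\,\delta\cup\xi\ne0$.

By Poincar\'e duality and \eqref{eq:projection}, $H^1(T;W)\ne0$. As $T$ is abelian, $z$ must have the eigenvalue $1$ on $W$. Each eigenvalue of $z$ on $W$ is $s^{\phi(z)}\mu^{-1}$ times a root of unity, so $\nu=\phi(z)$.\\

\emph{Step 3: The element $g_0$ of Lemma \ref{lem:fox} satisfies $\phi(g_0)=0$.}

Fix $a\ge1$. Choose an open characteristic subgroup $O$ of $\hG$ such that $c$ has order at least $p^a$ in $\hG/O$. Put $\Gamma'=\Gamma\cap O\langle c\rangle$ and $G'=G\cap OT$. Since $\Gamma$ is dense in $\hG$, we have $\delta(G')=\Z$. So $G'$ is the fundamental group of a finite cover $M'\to M$, which is the mapping torus of a lift of $f$, and $(G')^+=OT$. Steps 1 and 2 apply to $M'$ and the same torus $T$. Let $\phi'$ be the resulting class.

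We have $\phi'\cup\phi'=0$, because $\phi'$ is a linear combination of integral classes, and these anticommute and square to zero. So \eqref{eq:projection} gives
$$\phi'(c)[z]-\phi'(z)[c]=0\quad\text{in }H_1(G';\Z_p).$$
There is a homomorphism $OT\to OT/O\to\Z/p^a$ with $c\mapsto1$ and $z\mapsto0$. Applying it shows that $\phi'(z)\in p^a\Z_p$.

Let $V'=V(1,\phi')$, and let $V$ be the representation of $G$ induced from $V'$. Shapiro's lemma identifies $H^*(\Gamma;V)$ with $H^*(\Gamma';V')$, compatibly with the action of $G/\Gamma=G'/\Gamma'$. Let $n'$ be the number of nonconstant eigenvalues of $t$ on $H^1(\Gamma;V)$, counted with multiplicity. By Step 2 for $M'$, the logarithmic derivative of $\det(t\mid H^1(\Gamma;V))$ is $n'\phi'(z)$.

The determinant of $g_0$ on $V$ is $\pm s^{\phi''(g_0)}$, where $\phi''$ is the transfer of $\phi'$ to $G$. Transfer is Poincar\'e dual to the pushforward $H_2(M')\to H_2(M)$, so $\phi''=\phi$. Now \eqref{eq:det} gives $\phi(g_0)=n'\phi'(z)\in p^a\Z_p$. As $a$ was arbitrary, Step 3 is proved.\\

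Finally, let $Q$ be arbitrary. By \eqref{eq:det} and Step 3,
$$\det\bigl(t\mid H^1(\Gamma;V(Q,\phi))\bigr)=\pm s^{|Q|\phi(g_0)}=\pm1.$$
So the logarithmic derivatives of the eigenvalues sum to zero. By Step 2, the nonzero ones are all equal. Hence there are none, and $\phi$ is inert.
\end{proof}

\section{Powers of a matrix over a group ring}\label{sec:matrices}

\noindent Let $\phi:G\to\Z$ be a homomorphism. For an element, vector or matrix over $\Z G$, let $v_\phi$ denote the least value of $\phi$ on the supports of its entries. The first lemma is a Newton polygon argument.

\begin{lemma}\label{lem:growth}
There are $\omega\in\Q$ and $C\geq0$ such that
$$\omega n-C\le v_\phi(A^n)\le\omega n\qquad\text{for all }n\ge0.$$
\end{lemma}

\begin{proof}
Fix $k\geq1$ and work first over $\Z[G/\Gamma_{k+1}]$, writing $v_k$ in place of $v_\phi$. This ring is a Noetherian domain graded by $\phi$. So $v_k$ extends to a valuation on its skew field of fractions $\mathcal F$.

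Let $e$ be a standard basis vector, and let $x$ be a central variable. The polynomials $\sum a_ix^i\in\mathcal F[x]$ with $\sum a_i\,eA^i=0$ form a left ideal. It is generated by some $q=x^d-\sum_{i<d}b_ix^i$ with $1\le d\le m$. By Lemma \ref{lem:fox}(1) we have $eA^d\ne0$, so some $b_i$ is nonzero. Put
$$\omega_e=\min_{i<d}\frac{v_k(b_i)}{d-i}\in\frac1{m!}\Z,\qquad \omega_k=\min_e\omega_e.$$
Induction on $n$, using $eA^{n+d}=\sum b_i\,eA^{n+i}$, gives
\begin{equation}\label{eq:lower}
v_k(A^n)-\omega_kn\ \ge\ \min_{0\le i<m}\bigl(v_k(A^i)-\omega_ki\bigr).
\end{equation}

For an upper bound, give the term $ax^i$ the weight $v_k(a)+i\omega_e$. Define the \emph{spread} of a nonzero polynomial to be the difference between the largest and smallest exponents among its terms of least weight. Spread is additive under multiplication, and $q$ has positive spread. For $n\ge d$ write $eA^n=\sum_{i<d}b_{n,i}\,eA^i$. Then $x^n-\sum b_{n,i}x^i$ is a multiple of $q$, so it has positive spread. Hence $v_k(b_{n,i})+i\omega_e\le n\omega_e$ for some $i<d$. The vectors $e,\dots,eA^{d-1}$ are linearly independent, so the $b_{n,i}$ are fixed linear functions of the entries of $eA^n$. It follows that $v_k(eA^n)\le\omega_en+O(1)$, and therefore $v_k(A^n)\le\omega_kn+O(1)$.

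Thus $\omega_k=\lim_nv_k(A^n)/n$. For each $n$, the numbers $v_k(A^n)$ are nonincreasing in $k$ and eventually equal to $v_\phi(A^n)$. So the $\omega_k$ are nonincreasing and bounded below by $v_\phi(A)$. As they lie in $\frac1{m!}\Z$, they are eventually equal to some $\omega$. Letting $k\to\infty$ in \eqref{eq:lower} gives the lower bound. We also have $v_\phi(A^n)\le\omega n+O(1)$. Since $v_\phi(A^{jn})\ge j\,v_\phi(A^n)$ for all $j$, the error term can be dropped.
\end{proof}

\begin{lemma}\label{lem:specialize}
Let $N$ be a finitely generated torsion-free nilpotent pro-$p$ group, and let $0\ne a\in\Z_p[[N]]$. Then there are a finite quotient $\bar N$ of $N$ and a nonzero quotient algebra of $\Q_p[\bar N]$ in which $a$ is invertible.
\end{lemma}

\begin{proof}
Consider triples $(\bar N,F,\epsilon)$ of the following kind. The group $\bar N$ is a quotient of $N$ by a closed normal subgroup, and $F$ is a finite normal subgroup of $\bar N$. The element $\epsilon\in\Q[F]$ is a nonzero idempotent, central in $\Z_p[[\bar N]][1/p]$. Finally, right multiplication by $a$ is injective on the ring $B=\epsilon\,\Z_p[[\bar N]][1/p]$.

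By fact (c), $(N,1,1)$ is such a triple. Choose one for which the dimension of $\bar N$ is least. It suffices to show that $\bar N$ is finite, since then $B$ is finite-dimensional and $a$ is invertible in it.

If $\bar N$ is infinite, it has a central element $h$ of infinite order. Let $h_j$ be the $p^j$th cyclotomic polynomial evaluated at $h$. The $h_j$ are central and pairwise comaximal, so their kernels on the Noetherian left module $B/Ba$ form a direct sum. Hence some $h_j$ acts injectively on $B/Ba$.

Suppose $ba=h_jb'$ with $b,b'\in B$. Then $b'=b''a$ for some $b''\in B$, and so $b=h_jb''$. Thus right multiplication by $a$ is injective on $B/h_jB$. This ring comes from another triple. Its group is $\bar N$ modulo the closure of $\langle h^{p^j}\rangle$, and its finite subgroup is $F\times\Z/p^j$, with the second factor generated by $h$. Its idempotent is the product of $\epsilon$ with the idempotent of $\Q[\Z/p^j]$ belonging to the faithful characters, and this product is nonzero. The dimension has dropped, which is a contradiction.
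\end{proof}

\begin{lemma}\label{lem:recurrence}
Let $K$ be an abstract subgroup of a pro-$p$ surface group $\bar K$. Let $B$ be a $d\times d$ matrix, $e$ a row and $e'$ a column, all over $\Z K$, and put $y_n=eB^ne'$. Suppose that, for each finite quotient $Q$ of $\bar K$, the image of $y_n$ in $\Z Q$ is zero for all large $n$. Then $y_d=0$.
\end{lemma}

\begin{proof}
Suppose $y_d\neq0$. Its support is finite, so by fact (a) it remains nonzero in $\Z_p[[N]]$ for some torsion-free nilpotent quotient $N$ of $\bar K$. Over this Noetherian domain, the $d+1$ vectors $e,eB,\dots,eB^d$ satisfy a relation $\sum_{i=i_0}^da_i\,eB^i=0$ with $a_{i_0}\neq0$. Hence
$$\sum_{i=i_0}^d a_i\,y_{n+i}=0\qquad\text{for all }n\ge0.$$
Apply Lemma \ref{lem:specialize} to $a_{i_0}y_d$. In the resulting finite-dimensional algebra, both $a_{i_0}$ and $y_d$ are invertible, and $y_n=0$ for all large $n$. Let $n_0\ge d$ be the last index with $y_{n_0}\ne0$ there. The relation for $n=n_0-i_0$ reads $a_{i_0}y_{n_0}=0$, a contradiction.
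\end{proof}

\section{Inert classes and active subsurfaces}\label{sec:active}

\noindent Throughout this section $f$ acts trivially on $H_1(S;\F_p)$. The next lemma supplies the second fiber mentioned in the introduction. It is an instance of the extension theorem for pro-$p$ duality groups \cite[\S3.7]{NSW}, but we include the short proof.

\begin{lemma}\label{lem:fiber}
Let $\psi:G\to\Z$ be surjective with $\psi(t)\ne0$. Suppose that $1-A$ has nonzero determinant over $\F_p[s^{\pm1}]$ under the substitution $g\mapsto s^{\psi(g)}$. Then the kernel $\bar K$ of $\psi:\widehat G\to\Z_p$ is a pro-$p$ surface group.
\end{lemma}

\begin{proof}
By Shapiro's lemma, $H_*(\bar K;\F_p)$ is the homology of the cone of $1-A_*$ over $\F_p[[X]]$, with $g$ acting as $s^{\psi(g)}$. In each degree $1-A_*$ has nonzero determinant. So this homology is a finitely generated torsion module, and hence finite. In particular $\bar K$ is finitely generated.

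Choose $j$ such that $\widehat G'=\psi^{-1}(p^j\Z_p)$ acts trivially on $H^*(\bar K;\F_p)$. With $\F_p$ coefficients, the Wang sequence breaks up into exact sequences
$$0\to H^{i-1}(\bar K)\to H^i(\widehat G')\to H^i(\bar K)\to0.$$
The first map is given by lifting a class and taking the cup product with $\psi'=\psi/p^j$. The ring $H^*(\widehat G')$ is the cohomology ring of a closed oriented 3-manifold. It follows that $H^3(\bar K)=0$ and $H^2(\bar K)=\F_p$. If $\eta\in H^1(\widehat G')$ is nonzero on $\bar K$, then $\psi'\cup\eta\neq0$, so $\psi'\cup\eta\cup\eta'\ne0$ for some $\eta'$. Thus the cup product on $H^1(\bar K)$ is nondegenerate.

Since $H^3(\bar K)=0$, the Wang sequence in homology embeds $H_3(\widehat G;\Z_p)=\Z_p$ in $H_2(\bar K;\Z_p)$. So $H_2(\bar K;\Z_p)/p\neq0$, and this accounts for all of $H_2(\bar K;\F_p)=\F_p$. By universal coefficients, $H_1(\bar K;\Z_p)$ is torsion-free. Now apply fact (b).
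\end{proof}

\begin{proposition}\label{prop:active}
An inert homomorphism $\phi:G\to\Z_p$ vanishes on every closed curve in an active subsurface of $f$.
\end{proposition}

\begin{proof}
Suppose that $\phi(\gamma)\neq0$ for such a curve $\gamma$.\\

\emph{Step 1: Normalization.} By Lemma \ref{lem:rational} we may assume that $\phi$ is integer valued. Say $\phi(\Gamma)=l\Z$ with $l>0$. Replace $f$ by $f^l$, and $G$ by $G'=\Gamma\rtimes\langle t^l\rangle$. The pro-$p$ completion of $G'$ is open in $\widehat G$. So the regular representation of any finite $p$-quotient of $G'$ is a summand of the restriction of the regular representation of a finite $p$-quotient of $G$. Hence $\phi$ remains inert.

After dividing by $l$, again by Lemma \ref{lem:rational}, we have $\phi(G)=\phi(\Gamma)=\Z$. We can then choose $t$ with $\phi(t)=0$, and we take $\alpha$ and $A$ to correspond to this $t$.

For a finite $p$-quotient $Q$ of $G$, let $A_Q(s)$ be the matrix over $\Z[s^{\pm1}]$ by which $A$ acts on $V(Q,\phi)^m$. By \eqref{eq:charpoly}, its characteristic polynomial has constant coefficients. Therefore
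\begin{equation}\label{eq:constant}
\det(x-A_Q(s))\in\Z[x].
\end{equation}

\emph{Step 2: The function $|\phi|$ is bounded on the supports of all $A^n$, $n\geq0$.}

We show that the number $\omega$ of Lemma \ref{lem:growth} is nonnegative. The same argument applies to $-\phi$, so this suffices. Suppose instead that $\omega=-a/b$ with $a,b$ coprime and positive. Put $\psi=a\delta+b\phi$, a surjection $G\to\Z$ with $\psi(t)=a$. As $\delta=n$ on the support of $A^n$, there is an integer $C$ with
\begin{equation}\label{eq:critical}
-C\le v_\psi(A^n)\le0\qquad\text{for all }n\ge0.
\end{equation}

Under $g\mapsto s^{\psi(g)}\bar g$, the matrix $A$ becomes $s^aA_Q(s^b)$. Consider the characteristic polynomial of this matrix. By \eqref{eq:constant}, its $i$th coefficient, counted from the leading one, is an integer times $s^{ai}$. This has two consequences.
\begin{itemize}
\item[(i)] For each $Q$, the order at $s=0$ of the image of $A^n$ over $\Z[Q][s^{\pm1}]$ tends to infinity with $n$, by the Cayley--Hamilton theorem.
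\item[(ii)] For $Q=1$, the determinant of $1-A$ is a polynomial in $s$ with constant term $1$. By Lemma \ref{lem:fiber}, the kernel $\bar K$ of $\psi$ on $\widehat G$ is a pro-$p$ surface group.
\end{itemize}

Let $K=G\cap\bar K$, and choose $u\in G$ with $\psi(u)=1$. Then $(\Z G)^m$ is the direct sum of the free left $\Z K$-modules $F_j=(\Z K)^mu^j$, and right multiplication by $A$ is $\Z K$-linear. We write $F_{>j}$ and $F_{\geq j}$ for the evident partial sums. Let $B$ be the endomorphism of $\bigoplus_{|j|\le C}F_j$ given by multiplying by $A$ and projecting back to this sum. It is a $d\times d$ matrix over $\Z K$, where $d=m(2C+1)$.

Put $L=\sum_{n\ge0}F_{>C}A^n$. Then $LA\subset L$, and $L\subset F_{>0}$ by \eqref{eq:critical}. We claim that $eB^n\equiv eA^n\pmod L$ for $e\in F_0$. If this holds for $n$, then $eB^nA\equiv eA^{n+1}\pmod L$, so $eB^nA\in F_{\ge-C}$. Hence $eB^nA-eB^{n+1}\in F_{>C}\subset L$, and the claim follows by induction. In particular, $eA^n$ and $eB^n$ have the same components in $F_j$ for $j\le0$.

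By \eqref{eq:critical}, there are a basis vector $e\in F_0$ and an index $j\in[-C,0]$ such that some coordinate of the $F_j$-component of $eA^d$ is nonzero. Let $y_n\in\Z K$ be the same coordinate of $eA^n$. By the claim, $y_n=eB^ne'$ for a fixed column $e'$. Every open subgroup of $\bar K$ contains the intersection of $\bar K$ with an open normal subgroup of $\widehat G$. So by (i), $y_n$ vanishes in each finite quotient of $\bar K$ for all large $n$. By (ii) and Lemma \ref{lem:recurrence}, $y_d=0$. This contradiction proves Step 2.\\

\emph{Step 3: Conclusion.} Let $\sigma$ be an oriented simple closed curve dual to the primitive class $\phi|_\Gamma$, and let $x\in\Gamma$ represent it. Then $\phi(x)=0$. Choose $\eta\in(\Z\Gamma)^m$ with $\eta\partial_1=x-1$. The vector $t^{-n}\eta A^n$ is a 1-chain in the Cayley graph of $\Gamma$, and its boundary is $\alpha^n(x)-1$. Its support therefore contains an edge path from $1$ to $\alpha^n(x)$. By Step 2, $|\phi|$ is bounded on these paths, uniformly in $n$.

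Consequently, in the infinite cyclic cover of $S$ defined by $\phi$, all the elements $\alpha^n(x)$ with $n\geq0$ are represented by loops in one compact set. Let $S'\to S$ be the cyclic cover defined by $\phi$ modulo a large prime $q$ that does not divide $\phi(\gamma)$. The image of the compact set in $S'$ misses some lift $\sigma_1$ of $\sigma$. The element $x\in\pi_1(S')$ represents a lift $\sigma_0$ of $\sigma$, and $\alpha$ restricts to the automorphism of $\pi_1(S')$ induced by a lift $f'$ of $f$. Thus
$$\iota\bigl((f')^n(\sigma_0),\sigma_1\bigr)=0\qquad\text{for all }n\ge0.$$
However, $\gamma^q$ lifts to a closed curve in an active subsurface of $f'$, and this curve has algebraic intersection number $\pm\phi(\gamma)\neq0$ with every lift of $\sigma$. This contradicts Lemma \ref{lem:intersect}.
\end{proof}

\section{Proof of Theorems \ref{thm:criterion} and \ref{thm:main}}\label{sec:proofs}

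\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Case 1: $S$ is closed.} Passing to a power, we may assume that $f$ is pure. Let $Z\subset S$ be the disjoint union of the curves of $\mcC$ and of slightly shrunken copies of the identity components. Every closed curve in $S\setminus Z$ is homotopic into an active subsurface.

Let $\Delta\subset\hG$ be the union of $\{1\}$ with all conjugates of the closures of the groups $\pi_1(Z_i)$, where $Z_i$ runs over the components of $Z$. The set $\Delta$ is compact and closed under taking powers. Its elements are $f$-periodic, and they are limits of $f$-periodic elements of $\Gamma$. It therefore suffices to prove that every $f$-periodic $c\in\hG$ lies in $\Delta$.

Suppose that $c\notin\Delta$. After passing to a further power, $f$ fixes the conjugacy class of $c$. Choose an open characteristic subgroup $O$ of $\hG$ with $c\notin\Delta O$. Let $S'\to S$ be the finite cover corresponding to $O'=O\langle c\rangle$, and let $Z'$ be the preimage of $Z$. The quotient $O'/O$ is a nontrivial cyclic $p$-group, so there is a homomorphism $\beta:O'\to O'/O\to\F_p$ with $\beta(c)=1$.

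If some $x\in\Delta\cap O'$ had $\beta(x)\ne0$, then $x$ would generate $O'/O$, and $c$ would lie in $\Delta O$. Hence $\beta\in H^1(S';\F_p)$ vanishes on $Z'$. By Poincar\'e--Lefschetz duality, $\beta$ is intersection with a mod $p$ cycle in $S'\setminus Z'$. Since $\beta(c)\ne0$, there is a closed curve $\gamma$ in $S'\setminus Z'$ with $\hat\iota([c],\gamma)\neq0$, where now $[c]\in H_1(S';\Z_p)$.

As in Step 3 of Proposition \ref{prop:inert}, $f$ has a lift $f'$ to $S'$ that fixes the conjugacy class of $c$ in $O'$. Replace $f'$ by a power acting trivially on $H_1(S';\F_p)$. Proposition \ref{prop:inert} gives an inert $\phi$ with $\phi(\gamma)\ne0$. But $\gamma$ is homotopic into an active subsurface of $f'$, contradicting Proposition \ref{prop:active}.\\

\textbf{Case 2: $S$ has boundary.} Let $\Sigma$ be the double of $S$. Extend $f$ to $\Sigma$ by its mirror image, and call the extension $f_\Sigma$. The inclusion $S\to\Sigma$ and the folding retraction $\Sigma\to S$ both intertwine $f$ and $f_\Sigma$. So the retraction maps the set of $f_\Sigma$-periodic elements onto the set of $f$-periodic elements, both in the fundamental groups and in their pro-$p$ completions. By compactness, the retraction maps the closure of a set onto the closure of its image. The result now follows from Case 1.\\

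The last assertion of the theorem holds because, for pseudo-Anosov $f$, the nontrivial $f$-periodic elements of $\Gamma$ are the conjugates of powers of boundary loops.
\end{proof}

\begin{lemma}\label{lem:simple}
An essential simple closed curve has nonperipheral image in $P_2$.
\end{lemma}

\begin{proof}
Capping any one boundary component with a disk kills that boundary loop, but leaves the curve homotopically nontrivial. So it suffices to show that, in a compact oriented surface, a homotopically nontrivial simple closed curve $\sigma$ is nontrivial in $P_2$.

If $\sigma$ is nonseparating, or has boundary components of the surface on both sides, then it is nonzero in mod $p$ homology. Otherwise there is a presentation
$$\Bigl\langle a_i,b_i,d_j\Bigm|\prod_i[a_i,b_i]\prod_jd_j\Bigr\rangle\qquad\text{with}\qquad \sigma=\prod_{i\le h}[a_i,b_i],\quad h\geq1,$$
in which either $a_{h+1}$ or $d_1$ occurs. Let $x,y$ be the standard generators of the Heisenberg group over $\F_p$. Send $(a_1,b_1)$ to $(x,y)$. Send either $(a_{h+1},b_{h+1})$ to $(y,x)$ or $d_1$ to $[y,x]$, and send all other generators to $1$. This homomorphism factors through $P_2$ and maps $\sigma$ to $[x,y]\ne1$.
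\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Put $n=n(f)$. Since $p^2\geq3$, the mapping class $f^n$ is pure. If $f$ is not pseudo-Anosov, then $f^n$ fixes an oriented essential simple closed curve. By Lemma \ref{lem:simple}, this curve violates $(\ast_k)$ for every $k\geq2$.

Conversely, suppose that $(\ast_k)$ fails for every $k\geq2$. Consider the set of $x\in\hG$ that are conjugate to $f^n(x)$ in $P_k$ and are not peripheral in $P_2$. These sets are nonempty, closed and nested, so they have a common element $c$. By compactness, $c$ is conjugate to $f^n(c)$ in $\hG$. As $c$ is not peripheral in $P_2$, Theorem \ref{thm:main} shows that $f$ is not pseudo-Anosov.
\end{proof}

\section{Theorem \ref{thm:criterion} vs.\ Malestein's criterion}\label{sec:compare}

\noindent Let $S$ have genus at least 2 and one boundary component. Every mapping class certified by Malestein's criterion satisfies $(\ast_k)$ for some $k$. So do the pseudo-Anosovs of \cite[\S6.1]{M}, which his criterion misses.

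Malestein's criterion has the advantage of working at a known level: for $f\in\mcI_j$ it reads only $\rho_{j+1}(f)$. The following examples show that no necessary and sufficient criterion can work at a level that depends only on $S$ and on the depth of $f$ in the filtration.

\begin{proposition}
For every $k\ge3$ there is a pseudo-Anosov $f\in\mcI_2\setminus\mcI_3$ such that $f\mcI_k$ contains a Dehn twist.
\end{proposition}

\begin{proof}
Let $\gamma$ be an essential separating curve, so that $T_\gamma\in\mcI_2\setminus\mcI_3$ \cite[Lemma 6.1]{M}. The normal subgroup $\mcI_k$ remains infinite modulo the boundary twist, so it contains a pseudo-Anosov $h$ \cite[Chapter 7]{I}. For large $n$, the curves $\gamma$ and $\gamma'=h^n(\gamma)$ fill $S$. Then $f=T_\gamma^2T_{\gamma'}^{-1}$ is pseudo-Anosov by the Thurston--Penner construction \cite{P,T}. Since $T_{\gamma'}=h^nT_\gamma h^{-n}$, we have $f\mcI_k=T_\gamma\mcI_k$.
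\end{proof}

\end{document}
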